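# A polynomial-time 3.81-approximation for restricted max-min allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed ε > 0 we give a deterministic polynomial-time $(3+\frac{21}{26}+\varepsilon)$-approximation algorithm for restricted max-min fair allocation, also known as the restricted Santa Claus problem. The best previous polynomial-time ratio was $4+\varepsilon$.

## 1. Introduction

We are given a set $P$ of players and a set of indivisible items. Item $j$ has a rational value $v_j>0$, and each player desires a subset of the items. An allocation gives the players disjoint sets of items that they desire. The goal is to maximize the smallest total value received by a player. We write $v(Z)=\sum_{j\in Z}v_j$, and use the same convention for other functions on items.

The configuration LP, $\mathrm{CLP}(\tau)$, has a nonnegative variable for every player $i$ and every set $C$ of items desired by $i$ with $v(C)\ge\tau$. The variables of each player must sum to 1. The variables involving any one item must sum to at most 1. Let $\tau^*\ge \mathrm{OPT}$ be the largest feasible $\tau$.

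**Previous results.** It is NP-hard to approximate the problem within a factor below 2 [4]. Annamalai, Kalaitzis and Svensson [1] obtained the ratio $6+2\sqrt{10}+\varepsilon$ in polynomial time, and Cheng and Mao [6] improved it to $6+\varepsilon$. The best known ratio is $4+\varepsilon$, due to Cheng and Mao [8] and to Davies, Rothvoss and Zhang [9].

Better bounds are known for the integrality gap $\tau^*/\mathrm{OPT}$. The bound 4 of Asadpour, Feige and Saberi [2] was improved to $23/6$ [7, 12], to $99/26=3+\frac{21}{26}$ [8], to $3.534$ [11], and recently to $3.4$ [5]. These bounds let one estimate the optimal value, but their proofs do not find an allocation in polynomial time. Haxell and Szabó [11] raise the problem of breaking the factor 4 with an efficient algorithm. The November 2026 paper [5] still lists 4 as the best constructive bound.

**Theorem 1.** *For every fixed $\varepsilon>0$, a deterministic polynomial-time algorithm finds an allocation in which every player receives value at least*
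$$\frac{\tau^*}{99/26+\varepsilon}.$$
*In particular, the problem has a polynomial-time $3.81$-approximation.*

The improvement is in the approximation ratio; we do not improve the integrality gap. The exponent of the running time is a very large constant depending on $\varepsilon$.

**The obstacle at 4.** Scale the values so that each player needs value 1, and consider configurations consisting of four items of value just below 1. An alternating-tree search tries to allocate a pair $\{f,b\}$, finds it blocked by an allocated pair $\{b,c\}$, and reserves all three items while it tries to move the blocking player. It thus spends three items to reach one more player. A configuration also becomes useless once three of its items are reserved. The counts balance exactly. This suffices for termination, but does not give the geometric growth on which the polynomial-time algorithms rely.

**New ideas.** We let an LP solution guide the search. We also free $f$ first and deal with $b$ only afterwards. Growth then comes from one of four sources.

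1. The item $f$ has three possible partners, so one reserved item leads to at least two blocking players.
2. A noticeable LP weight lies on configurations that are covered more than is needed to make them useless.
3. There are very many disjoint triples $\{f,b,c\}$, and reserving a suitable subfamily greatly increases the usable LP weight.
4. The configurations reached through a blocking pair usually contain its whole triple. The new bundle can then keep $c$ and release only $b$.

A single potential measures the progress in all four situations. A preprocessing step cuts the graph of large items into components of bounded LP weight, which makes simultaneous updates simple.

**Borrowed ideas.** The search descends from Haxell [10] and from [2]. Batched updates come from [1], and the reduction of the large items to a forest comes from [3]. Our item prices are a perturbation of those behind the $99/26$ gap bound in [8]. Lemma 7 is a form of the "limited blocking" technique of [8].

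The only result we use without proof is the following one of Bansal and Sviridenko [3]. *For every fixed $\sigma>0$, one can compute in polynomial time a number $\tau\ge\tau^*/(1+\sigma)$ and a solution of $\mathrm{CLP}(\tau)$ with polynomial support.*

## 2. Constants and prices

Fix a rational $\sigma$ with $0<\sigma\le\min\{1/100,\varepsilon/7\}$, and put $T=99/26+3\sigma$. Compute $\tau$ and an LP solution as above. We may assume $\tau>0$, and we scale the values so that $\tau=T$. Since $(1+\sigma)T\le 99/26+\varepsilon$, it suffices to give every player value at least 1.

We use the constants
$$\delta=\frac{\sigma}{6},\qquad \zeta=\frac{\sigma\delta}{2},\qquad \eta=10^{-7},\qquad \theta=\delta\zeta\eta,$$
$$\rho=\frac{\theta\eta}{3},\qquad L=\frac6\rho,\qquad Q=\Big\lceil \frac L\eta\Big\rceil,\qquad \mu=\frac{\theta}{2Q^2}.$$

An item is *fat* if its value is at least 1, and *thin* otherwise. A thin item is *big* if its value is at least $\frac34(1+\sigma)$. A set of thin items is *$t$-minimal* if it has value at least $t$ and no proper subset does. A *bundle* is a 1-minimal set. Any two big items form a bundle, which we call a *big pair*. Every other bundle contains at most one big item.

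For $u\in[0,1]$, define the nondecreasing function
$$\pi(u)=\min\Big\{\frac13,\ \frac{u}{2+\min\{u,1-u\}}\Big\}.$$
It equals $1/3$ exactly when $u\ge3/4$. The *price* of a thin item $j$ is
$$p_j=\begin{cases}1/3&\text{if $j$ is big},\\ (1-\sigma)\,\pi\big(v_j/(1+\sigma)\big)&\text{otherwise.}\end{cases}$$

**Lemma 2.** *Let $j$ be a thin item and $Z$ a set of thin items.*

*(a) We have $p_j\le1/3$ and $2p_j\le v_j\le3p_j$.*

*(b) Suppose $Z$ is 1-minimal or $(1+\sigma)$-minimal, and let $s\in Z$. Then $p(Z)-p_s/2\le1/2$, and hence $p(Z)\le2/3$. If $Z$ has at most one big item, both bounds improve by $\delta$.*

*(c) If $p(Z)<1$, then $v(Z)\le T-1-\sigma$.*

*Proof.* (a) This is clear for big items. For $u\le3/4$ we have $2u/5\le\pi(u)\le u/2$. So every other item satisfies $2p_j\le v_j\le\frac52\cdot\frac{1+\sigma}{1-\sigma}p_j\le2.6p_j$.

(b) Let $Z$ be $t$-minimal with $t\in\{1,1+\sigma\}$. Put $u_j=v_j/t$ and $q_j=\pi(u_j)$. We first show that $q(Z)-q_s/2\le1/2$. For this we may assume that $s$ is a smallest item of $Z$.

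The bound is clear if $|Z|\le2$. Otherwise minimality gives $u_s\le\min\{u_j,1-u_j\}$ for all $j\in Z$, and also $u(Z\setminus\{s\})<1$. Therefore
$$q(Z)-\frac{q_s}2\le\frac{u(Z\setminus\{s\})+u_s/2}{2+u_s}\le\frac12 .$$
Now $p_j=q_j$ for big items, and $p_j\le(1-\sigma)q_j$ for the others. This proves the first bound. With at most one big item we obtain $p(Z)-p_s/2\le(1-\sigma)/2+\sigma/3=1/2-\delta$.

(c) Note that $T-1-\sigma=2+\frac{21}{26}+2\sigma>2.8$. If $Z$ has at most one big item, the proof of (a) gives $v(Z)\le1+2.6\cdot\frac23<2.8$.

Otherwise $Z$ has exactly two big items. For each remaining item put $u_j=v_j/(1+\sigma)$ and $q_j=\pi(u_j)$. Then $\sum q_j<w$, where $w=\frac1{3(1-\sigma)}<0.34$. Let $\psi(q)=2q/(1-q)$. This function is increasing and convex, with $\psi(0)=0$. We have $u_j=\psi(q_j)$ if $q_j\le1/5$, and $u_j=3q_j/(1+q_j)$ otherwise. We claim that
$$\sum u_j\le\tfrac12+\psi(w-\tfrac15).$$

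If all $q_j\le1/5$, this follows from convexity and $\psi(1/5)=1/2$. Otherwise exactly one of them, say $q$, exceeds $1/5$, and
$$\sum u_j\le \frac{3q}{1+q}+\psi(w-q).$$
The derivative of the right side is $3/(1+q)^2-2/(1-w+q)^2$. It is negative on $[1/5,1/3]$, because $1-w+q\le\frac34(1+q)$ there. Setting $q=1/5$ proves the claim.

Finally, $\psi(2/15)=4/13$ and $\psi'\le2.8$ on $[0,0.14]$, so $\psi(w-1/5)\le4/13+\sigma$. Hence $v(Z)\le2+(1+\sigma)(\frac{21}{26}+\sigma)\le T-1-\sigma$. ∎

## 3. Preprocessing the LP solution

From now on, a *configuration* is a set $C$ of thin items with $v(C)\ge T$, labelled with a player $i(C)$ who desires all of them. Given weights $x_C$ and a set $I$ of players, write $x(I)=\sum_{i(C)\in I}x_C$.

**Lemma 3.** *In polynomial time we can find weights $x_C\ge 0$ with polynomial support, and a bipartite graph $H$ joining players to some of the fat items they desire, such that:*

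*(a) the configurations containing any one item have total weight at most $1+\rho$, and so do the configurations of any one player;*

*(b) $x(I)\ge|I|-|N_H(I)|$ for every $I\subseteq P$;*

*(c) $x(I)\le L$ whenever $I$ is the set of players of a component of $H$.*

*Proof.* In the LP solution, replace each set containing a fat item by one such item. Let $z_i$ be the weight that player $i$ has on sets of thin items, and let $\varphi_{ij}$ be its weight on the fat item $j$. Then
$$z_i+\sum_j\varphi_{ij}=1,\qquad \sum_i\varphi_{ij}\le1 .$$
By shifting weight alternately around cycles, make the support of $\varphi$ a forest while preserving these sums. Root each tree. Let $\varphi^\uparrow_a$ be the weight on the edge from vertex $a$ to its parent, or 0 if $a$ is a root.

Let $x$ be $1+\rho$ times the LP weights on sets of thin items. This gives (a). We choose the edges of $H$ from the leaves upwards.

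- At an item $j$, put $\omega_j=1-\sum_i\nu_i$, summing over its children. Keep the edges to the children with $\nu_i>0$.
- At a player $i$, put $\nu_i=\max\{0,\,1-(1+\rho)z_i-\sum_j\omega_j\}$, summing over its children. If $\nu_i>0$, keep all edges to children. Otherwise keep the edges to an inclusion-minimal set of children with $(1+\rho)z_i+\sum_j\omega_j\ge1$.

Let $w(a)$ be the total $z$-weight of the players in the subtree of $a$ that are connected to $a$ by kept edges. We claim that
$$\omega_j\ge\varphi_j^\uparrow+\rho w(j),\qquad\text{and}\qquad \nu_i\le\varphi_i^\uparrow-\rho w(i)\ \text{ whenever }\nu_i>0.$$
Both statements follow by induction. Summing over kept children,
$$\omega_j\ge1-\sum_i\big(\varphi_{ij}-\rho w(i)\big)\ge\varphi^\uparrow_j+\rho w(j).$$
If $\nu_i>0$, then all children of $i$ are kept, and
$$\nu_i\le1-(1+\rho)z_i-\sum_j\big(\varphi_{ij}+\rho w(j)\big)=\varphi_i^\uparrow-\rho w(i).$$

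In particular, $0\le\omega_j\le1$. Also, a player with $\nu_i>0$ has a parent, and the edge to that parent is kept.

Give a kept edge the weight $\nu_i$ if its lower end is a player $i$, and $\omega_j$ if its lower end is an item $j$. Each item then has incident weight at most 1. Each player $i$ has incident weight at least $1-(1+\rho)z_i$. This proves (b).

The top vertex of a component is either an item $j$, with $w(j)\le1/\rho$, or a player $i$ with $\nu_i=0$. In the latter case minimality gives $\sum\omega_j\le2$ over the kept children, so $w(i)\le1+2/\rho$. Since $(1+\rho)(1+2/\rho)\le L$, we obtain (c). ∎

"Component" will always mean a component of $H$. By (a), every set $Z$ of thin items satisfies
$$\sum_Cx_C\,p(C\cap Z)\le(1+\rho)p(Z)\le2p(Z).\tag{1}$$

## 4. The potential

### Partial allocations

A *partial allocation* consists of a maximum matching of $H$ and a family of pairwise disjoint *allocated bundles*. These bundles are owned by distinct unmatched players, and each owner desires all items of its bundle. A player is *covered* if it is matched or owns a bundle. A thin item is *free* if it lies in no allocated bundle. We write $\mathrm{fr}(Z)$ for the set of free items of $Z$.

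Direct the matching edges towards the players, and all other edges of $H$ towards the items. For a set $S$ of unmatched players, let $\mathcal R(S)$ be the set of players reachable from $S$, including $S$ itself. Since the matching is maximum, it matches $N_H(\mathcal R(S))$ bijectively to $\mathcal R(S)\setminus S$. Lemma 3(b) therefore gives
$$x(\mathcal R(S))\ge|S|.\tag{2}$$

We use two simple facts. A directed path ending at a player outside $\mathcal R(S)$ contains no player of $\mathcal R(S)$. Also, $\mathcal R(S)$ stays the same as long as the matching does not change at its players. The second fact holds separately in each component.

Suppose an unmatched player $y$ reaches a player $i$, possibly $i=y$. Let $X$ be a bundle desired by $i$ that meets no allocated bundle except possibly that of $y$. An *exchange from $y$ to $i$* flips the matching along a directed path from $y$ to $i$, deletes the bundle of $y$ if there is one, and gives $X$ to $i$. The result is a partial allocation whose covered players are $y$ and those covered before.

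### Closed sets

Fix an uncovered player $r$. A set $U$ of thin items is *closed* if every allocated bundle is either contained in $U$ or disjoint from $U$. One should think of $U$ as the set of reserved items.

For a closed set $U$, let $S(U)$ consist of $r$ and the owners of the bundles contained in $U$. Put $R(U)=\mathcal R(S(U))$. With $a^+=\max\{a,0\}$, define
$$d_U(C)=\big(1-p(C\cap U)\big)^+,\qquad A(U)=\sum_{i(C)\in R(U)}x_C\,d_U(C),$$
$$D(U)=|S(U)|-\sum_Cx_C\big(1-d_U(C)\big),\qquad \Phi(U)=D(U)+\theta A(U).$$
Thus $A(U)$ measures the LP weight that is reachable and still usable. Directly from the definitions,
$$A(U)-D(U)=\Big[x(R(U))-|S(U)|\Big]+\Big[\sum_{i(C)\notin R(U)}x_C\big(1-d_U(C)\big)\Big].\tag{3}$$
Both brackets are nonnegative, the first by (2). So $D(U)\le A(U)$. If $\Phi(U)\ge1$, it follows that
$$A(U)\ge\Phi(U)/2\ge1/2,\qquad A(U)-D(U)\le2A(U).\tag{4}$$
We also always have $\Phi(U)\le2|P|$.

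An *offer* is a pair $(i,X)$, where $X$ is a bundle of free items desired by $i$.

**Proposition 4.** *There is a polynomial-time procedure $\mathrm{Search}(U)$ that takes a closed set $U$ with $\Phi(U)\ge1$, modifies the partial allocation, and has the following properties.*

**(P1)** *It does not change the set of covered players, the allocated bundles inside $U$ or their owners, or the matching at the players of $R(U)$. Every newly allocated bundle avoids $U$.*

**(P2)** *It returns at least $\mu\Phi(U)$ offers. Their bundles are pairwise disjoint and avoid $U$. Their players belong to $R(U)$ and lie in distinct components.*

*Proof of Theorem 1 from Proposition 4.* Start with a maximum matching of $H$ and no bundles. Let $r$ be an uncovered player. Since $D(\emptyset)=1$, we may call $\mathrm{Search}(\emptyset)$. It returns at least one offer whose player is reachable from $r$. An exchange then covers $r$. After at most $|P|$ repetitions, every player has value at least 1. ∎

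It remains to construct Search. Every recursive call will have potential at least $\theta/2$ larger than its caller. Since $\Phi\le2|P|$, we may assume by induction that recursive calls terminate and satisfy (P1) and (P2).

Fix an invocation $\mathrm{Search}(U)$, and write $S,R,d,A,D,\Phi$ for the quantities associated with $U$. All our operations will respect (P1). Hence $U$ remains closed, and these quantities remain constant during the invocation.

## 5. Rounds and phases

Let $W$ be a set of thin items with
$$W\cap U=\emptyset,\qquad p(W)\le A/\eta.\tag{5}$$
The *blockers* of $W$ are the currently allocated bundles that meet $W$. Let $\mathcal Y$ be the set of blockers. They avoid $U$, and the set
$$U_W=U\cup W\cup\bigcup_{Y\in\mathcal Y}Y$$
is closed. The current *gain* of $W$ is $G=\Phi(U_W)-\Phi$.

If $G\ge\theta A$, we may perform the following **round on $W$**.

1. Call $\mathrm{Search}(U_W)$, obtaining at least $\mu(\Phi+G)$ offers.
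2. If at least $\mu\Phi$ of these offers have their player in $R$, return those offers and end $\mathrm{Search}(U)$.
3. Otherwise, more than $\mu G$ offers have their player outside $R$. For each such offer $(i,X)$, choose a blocker whose owner reaches $i$, and perform the exchange from that owner to $i$ with bundle $X$. We say that this blocker is *evicted*.

The exchanges in step 3 take place in distinct components and use disjoint free bundles, so they do not interfere. Their paths avoid $R$. A round therefore respects (P1), and a return in step 2 satisfies (P2).

No bundle allocated during a round meets $U\cup W$. Thus free items of $W$ stay free, and no new blockers appear. A blocker disappears only by eviction in step 3.

A **phase** repeats rounds on a fixed set $W$ until a stopping condition holds. The condition is tested before each round. The phase is *valid* if $G\ge\theta A$ whenever the condition fails. A valid phase terminates, since every round either returns or evicts a blocker.

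To check validity we use the *margin*
$$m=\sum_{Y\in\mathcal Y}\big(1-p(Y)\big)-p(\mathrm{fr}(W))+\sum_Cx_C\big(p(C\cap W)-d(C)\big)^+.\tag{6}$$
By Lemma 2(b), each blocker contributes at least $1/3$ to the first sum.

**Lemma 5.** *We have*
$$G\ge(1-2\rho)m+\theta A(U_W)-2\theta A.$$
*In particular, $m\ge6\theta A$ implies $G\ge\theta A$. Moreover, $|\mathcal Y|\le4G+8A/\eta$.*

*Proof.* Let $\Delta=U_W\setminus U$. For every configuration $C$,
$$d(C)-d_{U_W}(C)=\min\{d(C),p(C\cap\Delta)\}\le p(C\cap\Delta)-\big(p(C\cap W)-d(C)\big)^+.$$
We also have $|S(U_W)|=|S|+|\mathcal Y|$ and $p(\Delta)=\sum_{Y\in\mathcal Y}p(Y)+p(\mathrm{fr}(W))$. With (1), these give
$$D(U_W)-D\ge m-\rho\,p(\Delta).$$
Since $p(Y)\le2(1-p(Y))$ and $\sum_Y(1-p(Y))\le m+p(W)$, we have $p(\Delta)\le2m+3p(W)$. By (5), $3\rho\,p(W)\le\theta A$. Hence $D(U_W)-D\ge(1-2\rho)m-\theta A$. This proves the first two claims.

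For the last claim, substitute $m\ge|\mathcal Y|/3-A/\eta$ to obtain $G\ge|\mathcal Y|/4-2A/\eta$. ∎

**Lemma 6.** *Suppose every invocation performs at most two phases, all valid, and takes polynomial time apart from its recursive calls. Then Search runs in polynomial time.*

*Proof.* Consider one phase. By Lemma 5, a round with gain $G\ge\theta A$ starts with at most $c_1G$ blockers, where $c_1=4+8/(\theta\eta)$.

Sort the gains of the rounds as $G_1\le G_2\le\cdots$, and consider the $k$ rounds with the smallest gains. The earliest of them starts with at most $c_1G_k$ blockers. At least $k-1$ of them reach step 3, and by (4) each of those evicts at least $\mu\theta\Phi/2$ blockers. Thus
$$c_1G_k\ge(k-1)\mu\theta\Phi/2.$$
Together with $G_1\ge\theta\Phi/2$, this gives $G_k\ge ck\Phi$ for all $k$, where $c=\mu\theta/(4c_1)$.

Choose a constant $\kappa$ with $\sum_{k\ge1}(1+ck)^{-\kappa}\le1/4$. We claim that the recursion tree of an invocation with potential $\Phi$ has at most $2(2|P|/\Phi)^\kappa$ nodes. Indeed, by induction its size is at most
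$$1+2\sum_{k\ge1}2\Big(\frac{2|P|}{(1+ck)\Phi}\Big)^{\kappa}\le1+\Big(\frac{2|P|}\Phi\Big)^\kappa\le2\Big(\frac{2|P|}\Phi\Big)^\kappa .$$
Since $\Phi\ge1$, this is polynomial. ∎

## 6. Choosing the phases

We now specify the phases and prove that they are valid. We describe what happens if no round returns in its step 2.

### 6.1 Common tools

It suffices to reach the following goal while respecting (P1).

> **Goal.** Obtain at least $\theta A/Q$ offers whose bundles are pairwise disjoint and avoid $U$, and whose players lie in $R$, with at most $Q$ offers in any one component.

Keeping one offer per component then leaves at least $\theta A/Q^2\ge\mu\Phi$ offers, as (P2) requires.

We will select configurations greedily. During a selection process, a component is *full* if at least $Q$ selected configurations have their player in it, counted with multiplicity. We never select from a component that was full at the start of the current step. After $k$ configurations have been selected, the full components have total weight at most
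$$kL/Q\le k\eta.\tag{7}$$

Every set $W$ below avoids $U$ and is a union of at most $\lceil A/(12\eta)\rceil\le A/(2\eta)$ sets, each of price at most 2. Thus (5) always holds.

Two of the cases select disjoint sets $X_1,X_2,\dots$ of thin items, each of value at most 3, subject to the following rule. An allocated bundle is *loaded* once it meets the union of the selected sets in value at least $\zeta$. **Each new set must avoid all loaded bundles.** After $k$ selections there are at most $3k/\zeta$ loaded bundles, so their total price is at most $2k/\zeta$.

**Lemma 7.** *Suppose $X_1,\dots,X_n$ are selected by this rule, and a phase is then run on a set $W$ containing them. At the start of any round, let $\mathcal Y'$ be the set of allocated bundles that meet some $X_k$. Let $K$ be a set of indices such that, for every $k\in K$:*

- *the non-free items of $X_k$ have value at least $\sigma$;*
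- *$p(\mathrm{fr}(X_k))+p(Y)\le1-\delta$ for every $Y\in\mathcal Y'$ that meets $X_k$.*

*Then*
$$\sum_{Y\in\mathcal Y'}(1-p(Y))-\sum_{k\in K}p(\mathrm{fr}(X_k))\ge\frac{\delta|K|}2 .$$

*Proof.* Put $s_{kY}=\min\{1,v(X_k\cap Y)/\sigma\}$. For $k\in K$ we have $\sum_Ys_{kY}\ge1$.

Each $Y\in\mathcal Y'$ was already allocated during the selection. It was not yet loaded when the last set meeting it was chosen. Hence $\sum_ks_{kY}\le1+\zeta/\sigma=1+\delta/2$. It follows that
$$\sum_{k\in K}\Big(p(\mathrm{fr}(X_k))+\frac\delta2\Big)\le\sum_{k\in K}\sum_Ys_{kY}\Big(1-p(Y)-\frac\delta2\Big)\le\sum_Y\Big(1+\frac\delta2\Big)\Big(1-p(Y)-\frac\delta2\Big).$$
The last expression is at most $\sum_Y(1-p(Y))$. ∎

Both applications use $n_0=\lceil\zeta A/100\rceil$ sets. We record that
$$\frac{\delta n_0}{10}\ge\theta A,\qquad\text{and}\qquad \frac{\delta(n_0-k)}2-2k\ge\frac{\delta n_0}4\ge6\theta A\quad\text{for }0\le k<\frac{\delta n_0}{10}.\tag{8}$$

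Finally, we classify the configurations with $i(C)\in R$ and $d(C)>0$. Let $B(C)$ be the set of big items in $C\setminus U$. Such a configuration is *paired* if
$$|B(C)|\ge2\qquad\text{and}\qquad p(B(C))\ge d(C)+\tfrac16,$$
and *plain* otherwise. Either $\sum_{C\text{ plain}}x_Cd(C)\ge A/2$, or the paired configurations have total weight at least $A/2$.

### 6.2 Plain configurations

Suppose that $\sum_{C\text{ plain}}x_Cd(C)\ge A/2$.

For a plain $C$, obtain $O(C)$ from $C\setminus U$ by deleting all big items but one, if it has any. Put $e(C)=1-p(C\setminus O(C))$. If $|B(C)|\le1$, then $e(C)=d(C)$. Otherwise $e(C)=d(C)-p(B(C))+1/3>1/6$. In both cases $d(C)/6\le e(C)\le1$, so
$$\sum_{C\text{ plain}}x_Ce(C)\ge A/12.$$

**Selection.** We select $n_0$ plain configurations, and for each of them a $(1+\sigma)$-minimal subset of $O(C)$. Suppose $k<\zeta A/100$ sets have been selected. Let $Z$ be the union of these sets and the loaded bundles. Then $p(Z)\le3k/\zeta$.

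By (1) and (7), summing over the plain configurations outside full components gives
$$\sum x_C\big(e(C)-p(C\cap Z)\big)\ge\frac A{12}-k\eta-\frac{6k}\zeta>0.$$
Choose such a $C$ with $e(C)>p(C\cap Z)$. The part of $C$ outside $O(C)\setminus Z$ has price less than 1. By Lemma 2(c), $v(O(C)\setminus Z)\ge1+\sigma$. Let $X_{k+1}$ be a $(1+\sigma)$-minimal subset of $O(C)\setminus Z$.

**Phase.** Let $W=\bigcup_kX_k$. Call $X_k$ *done* if $v(\mathrm{fr}(X_k))\ge1$. Stop when at least $\delta n_0/10$ sets are done.

If $X_k$ is not done, its non-free items have value more than $\sigma$. Suppose a blocker $Y$ meets $X_k$ in an item $s$. Since $X_k$ has at most one big item, Lemma 2(b) gives
$$p(\mathrm{fr}(X_k))+p(Y)\le\big(p(X_k)-p_s/2\big)+\big(p(Y)-p_s/2\big)\le1-\delta.$$
So Lemma 7 applies to the sets that are not done. Each done set has price less than 2. By (8), $m\ge6\theta A$ until the phase stops, so the phase is valid.

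At the end, each done set contains a free bundle desired by the player of its configuration. These offers meet the Goal.

### 6.3 Paired configurations

For the rest of the proof, the paired configurations have total weight at least $A/2$.

A *star* is a set of big items outside $U$, consisting of a *centre* $f$ and between one and three *leaves*. Each leaf $b$ comes with a *witness*, which is a paired configuration $C$ with $f,b\in B(C)$. A star $\Sigma$ is *good* if it has three leaves, or if the paired configurations with $B(C)\subseteq\Sigma$ have total weight at least $\eta$.

**Lemma 8.** *In polynomial time we can find $n$ disjoint stars, at most $Q$ of which have a witness in any one component, such that one of the following holds:*

*(a) $n=\lceil A/40\rceil$, and all the stars are good;*

*(b) $n=\lceil A/(12\eta)\rceil$, and every star has one leaf.*

*Proof.* We count witnesses as the selected configurations. Call a paired configuration *available* if its component is not full and $B(C)$ avoids all the stars chosen so far. After $k<A/40$ stars, the unavailable weight is at most $8k+3k\eta<A/4$.

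Suppose some item $f$ belongs to $B(C)$ for available configurations of total weight at least $\eta$. Let $N$ be the union of their sets $B(C)\setminus\{f\}$. Choose $f$ as the next centre. As leaves, take three members of $N$, or all of $N$ if $|N|<3$. Choose the witnesses from these configurations. The resulting star is good. If we can continue for $\lceil A/40\rceil$ steps, we obtain (a).

Otherwise we have found a family $\mathcal C$ of paired configurations, of weight at least $A/4$, in which every item belongs to $B(C)$ for weight less than $\eta$. Discard all stars and start a new selection. Repeatedly take an available $C\in\mathcal C$, and make two items of $B(C)$ into a star with witness $C$. After $k$ steps, the unavailable weight in $\mathcal C$ is at most $2k\eta+k\eta$. We can therefore continue while $k<A/(12\eta)$. This gives (b). ∎

**First phase: freeing centres.** Let $W$ be the set of centres. Stop when at least $n/4$ of them are free. A bundle contains at most two big items. So, when $k<n/4$ centres are free,
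$$m\ge\frac13\cdot\frac{n-k}2-\frac k3\ge\frac n{24}\ge6\theta A.$$
The phase is therefore valid.

After this phase, keep only the stars with a free centre. Say that two of them conflict if some allocated bundle meets both. Each star conflicts with at most three others, one for each leaf. Greedily keep a conflict-free family of $n_1\ge n/16$ stars.

Call one of these stars *done* if its centre and some leaf are free. Those two items form an offer for the player of that leaf's witness. Hence **$\theta A/Q$ done stars suffice for the Goal**. We obtain them in a second phase.

**Second phase in case (a).** Here $n_1\ge A/640$. Let $W$ be the union of the $n_1$ stars, and stop when at least $\eta n_1/24\ge\theta A$ of them are done.

No blocker meets two stars, so we can bound the contributions of the stars to (6) separately.

- A star with three leaves that is not done has at least two blockers, and its only free item is its centre. It contributes at least $2/3-1/3=1/3$.
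- Any other star $\Sigma$ that is not done has at least one blocker, which pays for its centre. The paired configurations with $B(C)\subseteq\Sigma$ contribute at least $\eta/6$ to the last sum in (6). These configurations are different for different stars.
- A done star contributes at least $-4/3$.

With $k<\eta n_1/24$ done stars, we get
$$m\ge\frac{\eta n_1}6-2k\ge\frac{\eta n_1}{12}\ge6\theta A.$$
The phase is valid and reaches the Goal.

**Second phase in case (b), when few stars are tight.** Here $n_1\ge A/(192\eta)$. Call a star *tight* if its leaf lies in an allocated big pair.

Suppose the number $n_2$ of stars that are not tight is at least $n_1/2$. Let $W$ be their union, and stop when at least $\delta n_2/2\ge\theta A$ of them are done. A star that is not done has its own blocker, whose price is at most $2/3-\delta$ by Lemma 2(b). With $k<\delta n_2/2$ done stars, we get
$$m\ge\delta(n_2-k)-\frac{2k}3\ge\frac{\delta n_2}2\ge6\theta A.$$
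Again the phase is valid and reaches the Goal.

### 6.4 Many tight stars

In the remaining case, the first phase leaves
$$t\ge\frac{A}{384\eta}\ge10^4A$$
tight stars. Let the $k$-th have centre $f_k$ and leaf $b_k$. Let $\{b_k,c_k\}$ be the allocated big pair containing $b_k$, and let $y_k$ be its owner.

The triples $\Gamma_k=\{f_k,b_k,c_k\}$ have price 1. They are pairwise disjoint, because the centres are free and no bundle meets two stars. They avoid $U$, because $U$ is closed.

Let $R^*=\mathcal R(S\cup\{y_1,\dots,y_t\})\setminus R$. By (3) and (4), each bracket in (3) is at most $2A$. Applying (2) to $S\cup\{y_1,\dots,y_t\}$ therefore gives
$$x(R^*)\ge t-2A,\qquad \sum_{i(C)\in R^*}x_C\big(1-d(C)\big)\le2A.\tag{9}$$

For each configuration with $i(C)\in R^*$, fix an index $k(C)$ such that $y_{k(C)}$ reaches $i(C)$. Call this configuration *trapped* if $\Gamma_{k(C)}\subseteq C$, and *untrapped* otherwise.

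#### Case I: the trapped configurations have weight less than $t/2$

In this case the gain comes from the term $\theta A(U_W)$ of the potential.

**Selection.** For $J\subseteq\{1,\dots,t\}$, put $W=\bigcup_{k\in J}\Gamma_k$. Then $U_W=U\cup W$. Define
$$\Psi(J)=\sum_{\substack{C\text{ untrapped}\\ k(C)\in J}}x_C\Big(\frac13-\big(1-d(C)\big)-\sum_{l\in J\setminus\{k(C)\}}p(C\cap\Gamma_l)\Big).$$
Every configuration in this sum has its player in $R(U_W)$. Its parenthesized term is at most $d_{U_W}(C)$. Indeed, the term is negative if $d(C)=0$. Otherwise $p(C\cap U)=1-d(C)$, and $p(C\cap\Gamma_{k(C)})\le2/3$ because $C$ is untrapped. Hence $A(U_W)\ge\Psi(J)$.

Put each index in $J$ independently with probability $1/24$. By (1) and (9),
$$\mathbb E\,\Psi(J)\ge\frac1{24}\Big(\frac{t/2-2A}3-2A-\frac{2t}{24}\Big)=\frac1{24}\Big(\frac t{12}-\frac{8A}3\Big)\ge5A.$$
The function $\Psi$ is an explicit multilinear polynomial of degree two in the indicators of $J$. The method of conditional expectations therefore finds, in polynomial time, a set $J$ with $A(U_W)\ge5A$.

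**Second phase.** Run rounds on this $W$ until at least $A/L$ blockers have been evicted. Throughout the phase, the set $U_W$ equals $U\cup W$.

Before the phase stops, evictions have occurred in fewer than $A/L$ components. These components have total weight at most $A$. In every other component, $R(U_W)$ is unchanged, by (P1) for the recursive calls. Thus $A(U_W)\ge4A$.

A triple whose pair is still allocated contributes $1/3-1/3=0$ to the first two terms of (6). A triple whose pair has been evicted contributes $-1$. Hence $m\ge-A/L\ge-\theta A$, and Lemma 5 gives
$$G\ge-\theta A+4\theta A-2\theta A=\theta A.$$
So the phase is valid. Each eviction makes a star done, and $A/L\ge\theta A/Q$. The Goal is reached.

#### Case II: the trapped configurations have weight at least $t/2$

In this case we prepare exchanges that keep $c_k$ and release $b_k$.

**Selection.** We select $n_0$ trapped configurations $C$. With each we select its triple $\Gamma_{k(C)}$ and a $(1/4+\sigma)$-minimal set $X\subseteq C\setminus U$. All the selected triples and sets will be pairwise disjoint, and the sets $X$ will obey the rule on loaded bundles. Each such set has value less than 2, and so has price less than 1.

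Suppose $s<\zeta A/100$ configurations have been selected. Let $Z$ be the union of the selected triples, the selected sets and the loaded bundles. Then $p(Z)\le2s+2s/\zeta\le3s/\zeta$. By (1), (9) and Markov's inequality, the trapped configurations with
$$\big(1-d(C)\big)+p(C\cap Z)\ge\tfrac16$$
have weight at most $6(2A+6s/\zeta)\le13A$. The full components have weight at most $A$.

Since $t/2>14A$, some trapped $C$ outside the full components satisfies $p(C\cap(U\cup Z))<1/6$. Its triple avoids $Z$, since the triple lies in $C$ and each of its items has price $1/3$. By Lemma 2(a),
$$v\big(C\setminus(\Gamma_{k(C)}\cup U\cup Z)\big)\ge T-3-\tfrac12>\tfrac14+\sigma.$$
Choose the next set $X$ inside this remainder.

Renumber so that the $k$-th selected configuration $C_k$ has triple $\Gamma_k$ and set $X_k$. Call the bundles $\{b_k,c_k\}$ with $k\le n_0$ the *selected pairs*.

**Second phase.** Let $W=\bigcup_{k\le n_0}(\Gamma_k\cup X_k)$. Call an index $k$ *ready* if its selected pair has been evicted, or if $v(\mathrm{fr}(X_k))\ge1/4$. Stop when at least $\delta n_0/10$ indices are ready.

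In step 3 of each round we use one preference: **if the owner of a still-allocated selected pair reaches the player of the offer, evict such a pair.**

Suppose $k$ is not ready. Then $\Gamma_k$ and its selected pair contribute 0 to the first two terms of (6). The non-free items of $X_k$ have value more than $\sigma$. By Lemma 2, every blocker $Y$ satisfies
$$p(\mathrm{fr}(X_k))+p(Y)\le\tfrac18+\tfrac23\le1-\delta.$$
So Lemma 7 applies to the indices that are not ready. No selected pair meets any of the sets $X_l$, so no blocker is counted twice. For a ready index we use $p(\Gamma_k\cup X_k)\le2$. By (8), $m\ge6\theta A$ until the phase stops, and the phase is valid.

**Final exchanges.** Consider a component in which no selected pair has been evicted. We claim that every $y_k$ with $k\le n_0$ in this component still reaches $i(C_k)$. The recursive calls preserve the matching on $\mathcal R(\{y_k\})$, by (P1). By the preference rule, each exchange made in this component in step 3 ends at a player outside $\mathcal R(\{y_k\})$. Its path therefore avoids that set. This proves the claim.

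When the phase stops, at least $\theta A$ indices are ready. The players $y_k$ and $i(C_k)$ lie in the same component, so each component contains $y_k$ for at most $Q$ of these indices. From each component that contains such a $y_k$, choose one ready index, preferring one whose pair has been evicted. This chooses at least $\theta A/Q$ indices.

Let $k$ be a chosen index whose pair is still allocated. Then no selected pair in its component has been evicted, so $y_k$ reaches $i(C_k)$. The set
$$\{c_k\}\cup\mathrm{fr}(X_k)\subseteq C_k$$
has value at least $3/4+1/4=1$. It meets no allocated bundle other than that of $y_k$. Perform the exchange from $y_k$ to $i(C_k)$, using a bundle contained in this set.

These exchanges take place in distinct components and use disjoint bundles that avoid $U$. Their paths avoid $R$, because $i(C_k)\notin R$. So they respect (P1). Afterwards, $f_k$ and $b_k$ are free for every chosen index $k$. At least $\theta A/Q$ stars are therefore done, and the Goal is reached.

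### 6.5 Completing the proof

The cases above are exhaustive. In each of them, $\mathrm{Search}(U)$ performs at most two phases, all valid, respects (P1), and returns offers satisfying (P2).

Each phase has at most $|P|+1$ rounds. Apart from its recursive calls, an invocation uses only graph searches, greedy selections from a polynomial list of configurations, and conditional expectations. All numbers involved are rationals of polynomial size. By Lemma 6, the total running time is polynomial. This proves Proposition 4, and with it Theorem 1. ∎
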